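\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\tikzset{dot/.style={circle,minimum size=1.1mm,inner sep=0mm,draw,fill}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EXPTIME}{\textup{EXPTIME}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\att}{\mathit{att}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\type}{\mathit{type}}
\newcommand{\SG}{\mathrm{sg}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title[Uniform Membership for HRGs: A Short Proof]{Complexity of Uniform Membership for \\ Hyperedge Replacement Grammars: A Short Proof}
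\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pshenitsyn showed that uniform membership for hyperedge replacement grammars is \EXPTIME{}-complete, even for grammars that generate only strings, and that it is \NP{}-complete for repetition-free grammars. He also extended the \EXPTIME{} lower bound to a metatheorem covering all non-Parikh graph properties. We give a shorter proof of these results.

Both \EXPTIME{} lower bounds come from a single reduction that starts directly from alternating Turing machines. A grammar without terminal hyperedges simulates the machine by gluing nodes, and the outcome selects one of the two projections of a product hypergraph. Multiple context-free grammars and linear context-free rewriting systems are not involved, and the upper bounds need no normal forms.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

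Hyperedge replacement grammars (HRGs) are context-free grammars for hypergraphs \cite{DrewesKH97,Engelfriet97}. Those that generate only string graphs form one of the mildly context-sensitive formalisms, equal in expressive power to multiple context-free grammars (MCFGs) and linear context-free rewriting systems (LCFRSs). Formalisms of equal power can differ in the cost of parsing once the grammar counts as part of the input. For HRGs, this cost is the complexity of the \emph{uniform membership problem}:
\begin{quote}
\textsc{Instance.} An HRG $\Gamma$ and a hypergraph $H$.\\
\textsc{Question.} Does $H$ belong to $L(\Gamma)$?
\end{quote}

Pshenitsyn \cite{Pshenitsyn} proved that this problem is \EXPTIME{}-complete in general and \NP{}-complete for repetition-free grammars, and that both lower bounds hold for string-generating grammars. He then generalised the \EXPTIME{} lower bound to a large family of questions about $L(\Gamma)$. We reprove all of this: Theorems~\ref{theorem:upper-exp}--\ref{theorem:meta} below are Theorems~1--5 of \cite{Pshenitsyn}.

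The central result is \EXPTIME{}-hardness. Its proof in \cite{Pshenitsyn} imports the hardness of uniform membership for MCFGs \cite{KajiNSK94} and reduces that problem to a question about the first letters of words generated by an LCFRS. The LCFRS is translated into an HRG, the translation is extended to generalised string graphs, and gluing gadgets are added, one set for strings and another for the metatheorem. Our proof imports only the equality of \EXPTIME{} and alternating polynomial space. It rests on three observations.
\begin{enumerate}
\item A map of a finite set to itself can be written as a hypergraph without hyperedges, so that concatenating hypergraphs composes maps.
\item Context-free composition of maps simulates an alternating machine. The machine accepts iff some derived map fixes $n$ given points, one per tape cell, and these $n$ tests can be wired in series.
\item Two hypergraphs $X,Y$ with the same multiset of labels are the two projections of one hypergraph on $V_X\times V_Y$. The series of tests decides which projection is taken.
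\end{enumerate}
The other three bounds also get shorter proofs; Table~\ref{table:comparison} compares the tools. Apart from the context-freeness of hyperedge replacement, we use three textbook facts, stated where they are needed.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Bound & Proof in \cite{Pshenitsyn} & Proof here\\
\hline\hline
\EXPTIME{}-hard & MCFG hardness, LCFRSs, & one reduction from\\
(and metatheorem) & translation to HRGs, two gadgets & alternating machines\\
\hline
in \EXPTIME{} & four normalisation steps & one fixed-point computation\\
\hline
in \NP{} & two normalisation steps, & tree contraction,\\
 & rational subsets of groups & subgroup membership\\
\hline
\NP{}-hard & shuffles in an LCFRS, & two nonterminals,\\
 & unbounded alphabet & two letters\\
\hline
\end{tabular}
\medskip
\caption{Ingredients of the two proofs.}\label{table:comparison}
\end{table}

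\subsection*{Related Work}
We know of no earlier proof of these theorems other than that of \cite{Pshenitsyn}, and we keep three ideas from it. The first is to encode transformations in productions; there it is done with chain productions and gives \PSPACE{}-hardness via \cite{Kozen77}. The second is the notion of a generalised string graph. The third is to let empty productions assemble one of two fixed hypergraphs. For connectivity, \EXPTIME{}-hardness goes back to Wanke \cite{Wanke94}.

Lemma~\ref{lemma:machine} is a version of the known \EXPTIME{}-hardness of intersecting one context-free language with many deterministic finite automata \cite{HeussnerLMS10,SwernofskyW15}. Lemma~\ref{lemma:walks} is essentially the \NP{} upper bound for rational subsets of symmetric groups \cite{Khashaev22,LohreyRZ22}, and its proof uses the spanning tree technique as in \cite{LohreyRZ22}. We claim no novelty for these two lemmas, but we prove both in full. What we add is the direct passage from maps to HRGs through the series wiring and the product (Proposition~\ref{proposition:two}). Running several tests one after another is itself a familiar device from two-way and tree-walking automata.

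\subsection*{Structure of the Paper}
Section~\ref{section:preliminaries} fixes notation, and Section~\ref{section:maps} encodes maps by hypergraphs. Upper bounds are in Section~\ref{section:upper} and lower bounds in Section~\ref{section:lower}; these two sections are independent. Section~\ref{section:decision} derives the metatheorem, and Section~\ref{section:conclusion} has closing remarks.

\section{Preliminaries}\label{section:preliminaries}

We write $[n]$ for $\{1,\dots,n\}$. The definitions agree with those of \cite{Pshenitsyn}.

\begin{definition}[Hypergraph]
Each label $c$ has a finite set $\type(c)$ of \emph{selectors}. A \emph{hypergraph} $H$ has finite sets $V_H$ of nodes and $E_H$ of hyperedges. Each hyperedge $e$ has a label $\lab_H(e)$ and an attachment map $\att_H(e)\colon\type(\lab_H(e))\to V_H$. In addition, $H$ has a finite set $\type(H)$ of selectors and a map $\ext_H\colon\type(H)\to V_H$. Nodes in the image of $\ext_H$ are \emph{external}, and the others are \emph{internal}.
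\end{definition}

Isomorphic hypergraphs are identified, and all inputs are written out explicitly. An \emph{edge} is a hyperedge whose label has type $[2]$, directed from its first attachment node to its second. The \emph{string graph} $\SG(u)$ is the directed path spelling the word $u$, with first node $\ext(1)$ and last node $\ext(2)$. The \emph{handle} $c^\bullet$ has node set $\type(c)$ and a single hyperedge, labelled $c$; its attachment map and its external map are the identity.

\begin{definition}[Replacement]
To \emph{glue} some pairs of nodes is to take the quotient by the equivalence relation they generate. If $\type(K)=\type(\lab_H(e))$, then $H[e/K]$ is obtained from $H$ by deleting $e$, adding a disjoint copy of $K$, and gluing $\att_H(e)(s)$ to $\ext_K(s)$ for each $s\in\type(K)$. The external map is inherited from $H$.
\end{definition}

\begin{definition}[Grammar]
An \emph{HRG} $\Gamma$ has disjoint finite sets of nonterminal and terminal labels, a start nonterminal $S$, and finitely many productions $A\to D$, where $A$ is a nonterminal and $D$ is a hypergraph of the same type. A derivation step replaces an $A$-labelled hyperedge by $D$. Let $L(A)$ be the set of hypergraphs derivable from $A^\bullet$ that have only terminal labels, and let $L(\Gamma)=L(S)$.

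The grammar is \emph{string-generating} if $L(\Gamma)$ consists of string graphs. It is \emph{repetition-free} if, in every right-hand side, the external map and the attachment maps of nonterminal hyperedges are injective.
\end{definition}

Hyperedge replacement is context-free \cite{DrewesKH97,Engelfriet97}: the sets $L(A)$ form the least family such that
\begin{equation}\label{equation:step}
K=D[e_1/K_1]\cdots[e_k/K_k]
\end{equation}
belongs to $L(A)$ whenever $A\to D$ is a production, $e_1,\dots,e_k$ are the nonterminal hyperedges of $D$, and $K_l\in L(\lab_D(e_l))$ for all $l$. We may therefore work with \emph{derivation trees}. Their vertices are labelled by productions, and the \emph{yield} of a vertex is computed from the yields of its children by \eqref{equation:step}.

\section{On Empty Productions and Transformations}\label{section:maps}

Let $\Theta$ be a finite set. For $f\colon\Theta\to\Theta$, let $\gl(f)$ be the hypergraph of type $\Theta\times[2]$ with node set $\Theta$, no hyperedges, and
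\[
\ext(p,1)=f(p),\qquad \ext(p,2)=p .
\]
Replacing a hyperedge $e$ by $\gl(f)$ adds nothing to the host hypergraph. It deletes $e$ and
\begin{equation}\label{equation:glue}
\text{glues } \att(e)(p,1) \text{ to } \att(e)(f(p),2) \text{ for every } p\in\Theta .
\end{equation}

\begin{definition}[Transformation grammar]
A \emph{transformation grammar} over $\Theta$ is a context-free string grammar with nonempty right-hand sides whose terminal symbols are maps $\Theta\to\Theta$. If a nonterminal $A$ derives the terminal word $f_1\dots f_m$, then $f_m\circ\dots\circ f_1$ is a \emph{value} of $A$. Thus the letters of a word act from left to right.
\end{definition}

\begin{lemma}\label{lemma:maps}
From a transformation grammar one can construct, in polynomial time, HRG productions such that $L(A)=\{\gl(f)\mid f\text{ is a value of }A\}$ for each of its nonterminals $A$.
\end{lemma}

\begin{proof}
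Make every symbol of the grammar, terminal or not, a nonterminal label of type $\Theta\times[2]$. For a word $\alpha=\alpha_1\dots\alpha_m$, let $\SG_\Theta(\alpha)$ have node set $\Theta\times\{0,\dots,m\}$ and hyperedges $e_1,\dots,e_m$, where $e_l$ is labelled $\alpha_l$ and
\begin{align*}
\att(e_l)(p,1)&=(p,l-1), & \ext(p,1)&=(p,0),\\
\att(e_l)(p,2)&=(p,l), & \ext(p,2)&=(p,m).
\end{align*}
Take the production $A\to\SG_\Theta(\alpha)$ for each string production $A\to\alpha$, and the production $f\to\gl(f)$ for each terminal symbol $f$.

Suppose that each $e_l$ is replaced by some $\gl(f_l)$. By \eqref{equation:glue}, this glues $(p,l-1)$ to $(f_l(p),l)$. Draw each such gluing as an arrow. A node outside the last column $\Theta\times\{m\}$ has exactly one outgoing arrow, and this arrow leads to the next column. So each class of glued nodes contains exactly one node of the last column, found by following the arrows. For $(p,0)$ that node is $(f(p),m)$, where $f=f_m\circ\dots\circ f_1$. Hence the result is $\gl(f)$, and the lemma follows by induction on derivation trees.
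\end{proof}

\section{Upper Bounds}\label{section:upper}

\begin{theorem}\label{theorem:upper-exp}
Given an HRG $\Gamma$ and a hypergraph $H$, one can decide whether $H\in L(\Gamma)$ in deterministic exponential time.
\end{theorem}

\begin{theorem}\label{theorem:upper-np}
When $\Gamma$ is required to be repetition-free, this problem belongs to \NP{}.
\end{theorem}

We may assume that $H$ has only terminal labels. Define the \emph{weight} $\wt{K}$ of a hypergraph as its number of internal nodes plus its number of terminal hyperedges. In \eqref{equation:step}, the hyperedges and internal nodes of $K_l$ pass unchanged into $K$, and these nodes stay internal. Therefore
\begin{equation}\label{equation:monotone}
\wt{K_l}\le\wt{K}.
\end{equation}
If every $\ext_{K_l}$ is injective, then each external node of $K_l$ is glued to exactly one node of $D$, and no two nodes of $D$ are glued. For a repetition-free grammar, it follows by induction that all yields have injective external maps and that
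\begin{equation}\label{equation:additive}
\wt{K}=\wt{D}+\wt{K_1}+\dots+\wt{K_k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:upper-exp}]
For each nonterminal $A$ we store hypergraphs from $L(A)$, initially none. In each round, apply \eqref{equation:step} to every production $A\to D$ and every suitable tuple of stored hypergraphs. Store the result for $A$ if it is new and has weight at most $\wt{H}$. Stop when a round adds nothing. By \eqref{equation:monotone} and induction on derivation trees, we have then stored all members of $L(A)$ of weight at most $\wt{H}$. It remains to look for $H$ among those stored for $S$.

Let $n$ be the input size. A stored hypergraph has at most $2n$ nodes and at most $n$ hyperedges, each with at most $n$ selectors. So there are $2^{\mathrm{poly}(n)}$ stored hypergraphs and rounds. A round examines $2^{\mathrm{poly}(n)}$ tuples, since a tuple has length at most $n$. Isomorphism is tested by brute force within the same bound.
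\end{proof}

For Theorem~\ref{theorem:upper-np} we need one fact about groups: given permutations $g,g_1,\dots,g_k$ of a finite set, one can decide in polynomial time whether $g$ lies in the group generated by $g_1,\dots,g_k$ \cite{FurstHL80}.

Consider a finite directed multigraph in which each vertex $A$ has a finite set $\type(A)$, and each arc from $A$ to $B$ \emph{carries} an injection $\type(B)\to\type(A)$. A walk whose arcs carry $\varphi_1,\dots,\varphi_k$ carries the composite $\varphi_1\circ\dots\circ\varphi_k$.

\begin{lemma}[cf.~\cite{Khashaev22,LohreyRZ22}]\label{lemma:walks}
Given such a multigraph, vertices $A,B$ and a map $\varphi$, deciding whether some walk from $A$ to $B$ carries $\varphi$ is in \NP{}.
\end{lemma}

\begin{proof}
The maps carried by closed walks at a vertex $A$ form a monoid of permutations of a finite set, hence a group $G_A$. We first find generators for it. For each $C$ in the strongly connected component of $A$, let $\pi_C$ be carried by a shortest walk from $A$ to $C$, and let $\rho_C$ be carried by a walk back. Both maps are injective, so both are bijective. If an arc from $C$ to $C'$ within the component carries $\psi$, then
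\[
\pi_C\,\psi\,\pi_{C'}^{-1}=(\pi_C\,\psi\,\rho_{C'})(\pi_{C'}\,\rho_{C'})^{-1}\in G_A .
\]
Since $\pi_A=\id$, the product of these elements along a closed walk at $A$ telescopes to the map carried by that walk. So they generate $G_A$, and membership in $G_A$ can be tested in polynomial time.

Every walk is a simple path with a closed walk inserted at each of its vertices: go to the last visit of the current vertex, take the next arc, and repeat. Guess the path and, for each vertex $C$ on it, an element of $G_C$. Test these memberships and compare the resulting composite with $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:upper-np}]
A yield of weight $0$ consists only of its distinct external nodes, so replacing a hyperedge by it just deletes that hyperedge. Let $O_A$ be this hypergraph of type $\type(A)$, and call $A$ \emph{nullable} if $O_A\in L(A)$. By \eqref{equation:additive}, the nullable nonterminals form the least set containing $A$ whenever there is a production $A\to D$ with $\wt{D}=0$ and all labels of $D$ in the set. They can thus be found in polynomial time.

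Build a multigraph on the nonterminals as follows. For each production $A\to D$ with $\wt{D}=0$, and each hyperedge $e$ of $D$ such that all other hyperedges have nullable labels, draw an arc from $A$ to $\lab_D(e)$ carrying $\ext_D^{-1}\circ\att_D(e)$. For $\varphi\colon\type(B)\to\type(A)$, let $F(B,\varphi)$ be $O_A$, on the node set $\type(A)$, with one $B$-labelled hyperedge attached by $\varphi$. Replacing that hyperedge by $F(C,\psi)$ gives $F(C,\varphi\circ\psi)$. So if a walk from $A$ to $B$ carries $\varphi$, then $A^\bullet$ derives $F(B,\varphi)$. Consequently, the language does not change if we allow the \emph{shortcuts} $A\to F(B,\varphi)$ for all such walks and $A\to O_A$ for all nullable $A$.

We claim that, with shortcuts, every $H\in L(\Gamma)$ has a derivation tree of polynomial size. Start from a tree in $\Gamma$. Call a vertex \emph{live} if its yield has positive weight. Call it \emph{essential} if the right-hand side of its production has positive weight or if it has at least two live children. By \eqref{equation:additive}, there are at most $\wt{H}$ vertices of the first kind, and they include all leaves of the subtree of live vertices. So there are at most $2\wt{H}$ essential vertices.

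Replace each maximal subtree of non-live vertices by a shortcut $A\to O_A$. A live inessential vertex has a right-hand side of weight $0$ and exactly one live child, so it corresponds to an arc. Replace each maximal path of such vertices, together with its non-live children, by one shortcut $A\to F(B,\varphi)$. The yield is still $H$. Every vertex is now essential, a child of an essential vertex, or the root, which proves the claim.

The algorithm guesses such a tree, verifies its shortcuts using Lemma~\ref{lemma:walks}, computes its yield, and guesses an isomorphism with $H$.
\end{proof}

\section{Lower Bounds}\label{section:lower}

\begin{theorem}\label{theorem:lower-exp}
Uniform membership is \EXPTIME{}-hard for string-generating HRGs over two letters, even when the input hypergraph is fixed to be $\SG(\tb\ta)$.
\end{theorem}

\begin{theorem}\label{theorem:lower-np}
Uniform membership is \NP{}-hard for HRGs over two letters that are both string-generating and repetition-free.
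\end{theorem}

Theorem~\ref{theorem:lower-exp} and the results of Section~\ref{section:decision} follow at once from the next proposition. The \emph{Parikh vector} of a hypergraph lists the number of its hyperedges with each label.

\begin{proposition}\label{proposition:two}
Let $X$ and $Y$ be hypergraphs with the same type, the same Parikh vector and nonempty node sets. Let $U\in\EXPTIME$. From a word $u$ one can construct, in polynomial time, an HRG $\Gamma_u$ such that
\[
L(\Gamma_u)=\begin{cases}\{X,Y\}&\text{if }u\in U,\\ \{X\}&\text{otherwise.}\end{cases}
\]
\end{proposition}

By \cite{ChandraKS81}, $U$ is accepted by a one-tape alternating Turing machine that, on input $u$, stays within cells $1,\dots,n$, where $n\ge1$ is polynomial in $|u|$. Let $\Delta$ be its tape alphabet. We write its program as a set of \emph{rules}
\begin{equation}\label{equation:rule}
(q,a)\ \to\ (q_1,b_1,d_1),\dots,(q_k,b_k,d_k)\qquad(k\ge0),
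\end{equation}
where each triple gives a new state, a symbol to write and a head move. An existential state has one rule per transition. A universal state has, for each $a$, one rule listing all its transitions on $a$. An accepting state has rules with $k=0$.

A configuration is a triple $(q,i,t)$ with $i\in[n]$ and $t=t_1\dots t_n\in\Delta^n$. The \emph{accepting} configurations form the least set that contains $(q,i,t)$ whenever, for some rule \eqref{equation:rule} with $a=t_i$, it contains $(q_l,\,i+d_l,\,t[i{:=}b_l])$ for all $l$. Here $t[i{:=}b]$ is $t$ with $b$ written in cell $i$. We have $u\in U$ iff the initial configuration is accepting.

Put $\Theta=([n]\times\Delta)\cup\{\bot\}$. Let $\langle i,a,b\rangle\colon\Theta\to\Theta$ send $(i,a)$ to $(i,b)$, send $(i,c)$ to $\bot$ for $c\ne a$, and fix all other points. It checks that cell $i$ holds $a$ and writes $b$ there. Let $G$ be the transformation grammar with the production
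\begin{equation}\label{equation:production}
A_{q,i}\ \to\ \langle i,a,b_1\rangle\,A_{q_1,i+d_1}\,\langle i,b_1,b_2\rangle\,A_{q_2,i+d_2}\cdots A_{q_k,i+d_k}\,\langle i,b_k,a\rangle
\end{equation}
for each rule \eqref{equation:rule} and each $i\in[n]$ such that all $i+d_l$ lie in $[n]$. For $k=0$ the right-hand side is $\langle i,a,a\rangle$. This production visits the successors in turn and then restores the tape. Say that a map \emph{keeps} a tape $t$ if it fixes all the points $(1,t_1),\dots,(n,t_n)$.

\begin{lemma}\label{lemma:machine}
Every value $f$ of $A_{q,i}$ satisfies $f(p)\in\{p,\bot\}$ for all $p\in\Theta$. Some value of $A_{q,i}$ keeps $t$ iff $(q,i,t)$ is accepting.
\end{lemma}

\begin{proof}
Let $f$ arise from \eqref{equation:production} and values $f_1,\dots,f_k$ of its nonterminals. By induction, these satisfy the first assertion. All the maps involved fix $\bot$. Following the other points through the composite, we find that
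\begin{itemize}
\item $(j,c)$ with $j\ne i$ is fixed if every $f_l$ fixes $(j,c)$, and goes to $\bot$ otherwise;
\item $(i,a)$ is fixed if every $f_l$ fixes $(i,b_l)$, and goes to $\bot$ otherwise;
\item $(i,c)$ with $c\ne a$ goes to $\bot$.
\end{itemize}
This proves the first assertion. It also shows that $f$ keeps $t$ iff $t_i=a$ and every $f_l$ keeps $t[i{:=}b_l]$. That is exactly the recursion defining acceptance. The second assertion follows, in one direction by induction on the derivation and in the other by induction on the definition of acceptance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:two}]
Since the Parikh vectors agree, we may assume that $X$ and $Y$ have the same hyperedges with the same labels. Let $Z$ have these hyperedges, the node set $W=V_X\times V_Y$, and
\[
\att_Z(e)(s)=\bigl(\att_X(e)(s),\att_Y(e)(s)\bigr),\qquad
\ext_Z(s)=\bigl(\ext_X(s),\ext_Y(s)\bigr).
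\]
Fix $x_0\in V_X$ and $y_0\in V_Y$. For $w=(x,y)$, put $w^X=(x,y_0)$ and $w^Y=(x_0,y)$. Gluing every $w$ to $w^X$ identifies exactly the nodes with equal first coordinates, so it turns $Z$ into $X$. In the same way, gluing every $w$ to $w^Y$ turns $Z$ into $Y$. We let the machine choose between the two.

Replace each terminal symbol $g$ of $G$ by the map $\id_W\times g$ on $W\times\Theta$, and apply Lemma~\ref{lemma:maps}. We get productions for which
\[
L(A_{q,i})=\{\gl(\id_W\times f)\mid f\text{ is a value of }A_{q,i}\text{ in }G\}.
\]
Let $(q_0,1,t)$ be the initial configuration on $u$, and put $p_j=(j,t_j)$. Build a hypergraph $D$ from $Z$ as follows. For each $w\in W$, add fresh nodes $w_1,\dots,w_{n-1}$, and write $w_0=w$ and $w_n=w^Y$. Then add one hyperedge $h$ labelled $A_{q_0,1}$, with
\begin{align*}
\att(h)(w,p_j,1)&=w_{j-1}, & \att(h)(w,p_j,2)&=w_j &&\text{for }j\in[n],\\
\att(h)(w,p,1)&=w^X, & \att(h)(w,p,2)&=w^X &&\text{for }p\notin\{p_1,\dots,p_n\}.
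\end{align*}
The grammar $\Gamma_u$ consists of the productions above together with $S\to X$ and $S\to D$, for a new start label $S$. It is constructed in polynomial time.

Replace $h$ by $\gl(\id_W\times f)$, where $f$ is a value of $A_{q_0,1}$. We read off the effect from \eqref{equation:glue}, using $f(p)\in\{p,\bot\}$. A point $p\notin\{p_1,\dots,p_n\}$ only glues $w^X$ to itself. The point $p_j$ glues
\[
w_{j-1}\ \text{ to }\ \begin{cases}w_j&\text{if }f(p_j)=p_j,\\ w^X&\text{if }f(p_j)=\bot.\end{cases}
\]
If $f$ keeps $t$, then each chain $w=w_0,w_1,\dots,w_n=w^Y$ collapses to a node, and the result is $Y$. Otherwise each chain breaks into pieces. The first piece glues $w$ to $w^X$. Each later piece joins its fresh nodes, if any, to a single node of $Z$, namely $w^X$ or $w^Y$, and so identifies no two nodes of $Z$. The result is then $X$.

Thus $D$ derives only $X$ or $Y$, according to whether the chosen value keeps $t$. By Lemma~\ref{lemma:machine}, a value that keeps $t$ exists iff $u\in U$.
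\end{proof}

\begin{example}
On the left is $Z$ for $X=\SG(\ta\tb)$ and $Y=\SG(\tb\ta)$. Collapsing its columns gives $X$, and collapsing its rows gives $Y$. On the right, dashed arrows show the gluings along one chain when $n=5$ and $f$ fixes $p_1,p_3,p_5$ but not $p_2,p_4$.
\[
\begin{tikzpicture}[scale=0.8,baseline=(current bounding box.center)]
\foreach \i in {0,1,2}{\foreach \j in {0,1,2}{\node[dot] (v\i\j) at (\i,\j) {};}}
\draw[-latex,thick] (v01) -- node[above left] {$\ta$} (v12);
\draw[-latex,thick] (v10) -- node[below right] {$\tb$} (v21);
\node[left] at (0,0) {\tiny $(1)$};
\node[right] at (2,2) {\tiny $(2)$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[baseline=(current bounding box.center)]
\node[dot,label=above:{$w$}] (w0) at (0,0) {};
\foreach \j in {1,...,4}{\node[dot,label=above:{$w_{\j}$}] (w\j) at (\j,0) {};}
\node[dot,label=above:{$w^Y$}] (w5) at (5,0) {};
\node[dot,label=below:{$w^X$}] (x) at (2,-0.9) {};
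\draw[-latex,dashed] (w0) -- (w1);
\draw[-latex,dashed] (w1) -- (x);
\draw[-latex,dashed] (w2) -- (w3);
\draw[-latex,dashed] (w3) -- (x);
\draw[-latex,dashed] (w4) -- (w5);
\end{tikzpicture}
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:lower-exp}]
Apply Proposition~\ref{proposition:two} to $X=\SG(\ta\tb)$ and $Y=\SG(\tb\ta)$. The grammar $\Gamma_u$ is string-generating, and it generates $\SG(\tb\ta)$ iff $u\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lower-np}]
As in \cite{Pshenitsyn}, we start from exact cover, which is \NP{}-complete \cite{Karp72}: given a family $\mathcal C$ of subsets of $[n]$, does some subfamily partition $[n]$? Take a nonterminal $A$ of type $[n]\times[2]$. It will derive $n$ disjoint paths, the $i$-th running from $\ext(i,1)$ to $\ext(i,2)$. The productions are as follows.
\begin{itemize}
\item $A\to B$, where $B$ consists of $n$ disjoint $\tb$-edges, the $i$-th running from $\ext(i,1)$ to $\ext(i,2)$.
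\item $A\to D_C$ for each $C\in\mathcal C$. To obtain $D_C$ from $A^\bullet$, add for each $i\in C$ an $\ta$-edge from a fresh node to the node $(i,1)$, and make the fresh node $\ext(i,1)$.
\item $S\to D_0$, of type $[2]$. To obtain $D_0$ from $A^\bullet$, add a $\tb$-edge from $(i,2)$ to $(i+1,1)$ for each $i<n$, and put $\ext(1)=(1,1)$ and $\ext(2)=(n,2)$.
\end{itemize}
All external and attachment maps here are injective. A derivation chooses a sequence of sets from $\mathcal C$ and produces
\[
\SG(\ta^{k_1}\tb\tb\,\ta^{k_2}\tb\tb\cdots\ta^{k_n}\tb),
\]
where $k_i$ is the number of chosen sets containing $i$. The word determines the numbers $k_i$. Hence $\SG((\ta\tb\tb)^{n-1}\ta\tb)$ is generated iff an exact cover exists.
\end{proof}

\section{Complexity of Decision Problems for HRGs}\label{section:decision}

The metatheorem of \cite{Pshenitsyn} needs no further construction.

\begin{theorem}\label{theorem:meta}
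Let $\mathcal K$ be a class of HRG languages over a finite alphabet. Suppose that there are an HRG language $L\notin\mathcal K$ and hypergraphs $X\in L$ and $Y$ such that $L\cup\{Y\}\in\mathcal K$, where $X$ and $Y$ have the same Parikh vector and nonempty node sets. Then it is \EXPTIME{}-hard to decide whether a given HRG generates a language in $\mathcal K$.
\end{theorem}

\begin{proof}
Both $X$ and $Y$ belong to the HRG language $L\cup\{Y\}$, so they have the same type and Proposition~\ref{proposition:two} applies. Add to $\Gamma_u$ a fixed grammar for $L$, with fresh nonterminals and start label $S_0$, and add the production $S\to S_0^\bullet$. The new grammar generates $L\cup\{Y\}$ if $u\in U$, and $L$ otherwise.
\end{proof}

A set $\mathcal G$ of graphs with a single edge label is \emph{non-Parikh} \cite{Pshenitsyn} if there are graphs $X\in\mathcal G$ and $Y\notin\mathcal G$ with the same type, the same number of edges and nonempty node sets. Examples are the connected, the Eulerian, the Hamiltonian and the acyclic graphs.

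\begin{corollary}
For every non-Parikh set $\mathcal G$, the questions whether $L(\Gamma)\subseteq\mathcal G$ and whether $L(\Gamma)\cap\mathcal G\ne\emptyset$ are both \EXPTIME{}-hard.
\end{corollary}

\begin{proof}
For the first, apply Proposition~\ref{proposition:two} to $X$, $Y$ and the complement of a given \EXPTIME{} language. For the second, apply it to the language itself, with $X$ and $Y$ exchanged.
\end{proof}

\section{Discussion and Conclusion}\label{section:conclusion}

The proofs show where the gap between \NP{} and \EXPTIME{} comes from. In a repetition-free grammar, there is only one yield of weight $0$ of each type, and subtrees producing it can be discarded. With repetitions, the yields of weight $0$ include $\gl(f)$ for every map $f$, and a subtree of weight $0$ can carry out an entire alternating computation.

Two further theorems of \cite{Pshenitsyn} lie outside the scope of this paper. The metatheorem for apex repetition-free grammars is deduced there from Theorem~\ref{theorem:meta} by a separate grammar transformation, so it too no longer depends on MCFGs or LCFRSs. The time-bounded Filter Theorem is an independent upper bound, and we have nothing to add to its proof.

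\begin{thebibliography}{99}

\bibitem{ChandraKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{J. ACM}, 28(1):114--133, 1981.

\bibitem{DrewesKH97}
F.~Drewes, H.-J. Kreowski, and A.~Habel.
Hyperedge replacement graph grammars.
In \emph{Handbook of Graph Grammars and Computing by Graph Transformation}, vol.~1, pages 95--162. World Scientific, 1997.

\bibitem{Engelfriet97}
J.~Engelfriet.
Context-free graph grammars.
In \emph{Handbook of Formal Languages}, vol.~3, pages 125--213. Springer, 1997.

\bibitem{FurstHL80}
M.~Furst, J.~Hopcroft, and E.~Luks.
Polynomial-time algorithms for permutation groups.
In \emph{Proc. FOCS 1980}, pages 36--41.

\bibitem{HeussnerLMS10}
A.~Heu{\ss}ner, J.~Leroux, A.~Muscholl, and G.~Sutre.
Reachability analysis of communicating pushdown systems.
In \emph{Proc. FoSSaCS 2010}, pages 267--281.

\bibitem{KajiNSK94}
Y.~Kaji, R.~Nakanishi, H.~Seki, and T.~Kasami.
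The computational complexity of the universal recognition problem for parallel multiple context-free grammars.
\emph{Computational Intelligence}, 10(4):440--452, 1994.

\bibitem{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Khashaev22}
A.~A. Khashaev.
On the membership problem for finite automata over symmetric groups.
\emph{Discrete Mathematics and Applications}, 32(6), 2022.

\bibitem{Kozen77}
D.~Kozen.
Lower bounds for natural proof systems.
In \emph{Proc. FOCS 1977}, pages 254--266.

\bibitem{LohreyRZ22}
M.~Lohrey, A.~Rosowski, and G.~Zetzsche.
Membership problems in finite groups.
In \emph{Proc. MFCS 2022}. arXiv:2206.11756.

\bibitem{Pshenitsyn}
T.~Pshenitsyn.
Complexity of decision problems for hyperedge replacement grammars.
arXiv:2501.08082.

\bibitem{SwernofskyW15}
J.~Swernofsky and M.~Wehar.
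On the complexity of intersecting regular, context-free, and tree languages.
In \emph{Proc. ICALP 2015}, Part II, pages 414--426.

\bibitem{Wanke94}
E.~Wanke.
The complexity of connectivity problems on context-free graph languages.
\emph{J. Comput. System Sci.}, 49(1):57--82, 1994.

\end{thebibliography}

\end{document}
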